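\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{definition}{Definition}

\newcommand{\ID}{\gamma^{\mathrm{ID}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cs}{\mathsf{C}_7}

\title{Bounds for identifying codes\\ in terms of the domination number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a dominating set which meets the closed neighbourhoods of the vertices in pairwise distinct sets. Let $\ID(G)$ be the smallest size of such a set. Foucaud and Perarnau proved that $\ID(G)\le n-\frac{nf(G)^2}{103d}$ for a twin-free graph $G$ without isolated vertices, of order $n$ and maximum degree $d\ge3$, where $f(G)\ge\frac1{d+1}$ is the proportion of non-forced vertices. We show that the subtracted term can be replaced by the domination number $\gamma(G)$, which is at least $\frac n{d+1}$ and may be much larger. Precisely, every nontrivial connected twin-free graph satisfies $\ID(G)\le n-\gamma(G)$, except for the $7$-cycle, the coronas of complete graphs and a known family of joins of powers of paths. These exceptions satisfy $\ID(G)=n-\gamma(G)+1$. The inequality was previously known for trees. As a consequence, we determine the largest identifying code number of a connected graph with given order and domination number.
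\end{abstract}

\section{Introduction}

Identifying codes were introduced in~\cite{KCL98} as a way of locating a faulty processor in a network. A basic extremal question is how many vertices of a graph can be left out of such a code. In this paper we answer it in terms of the domination number.

We first fix our notation. Graphs are finite and simple. The order of a graph $G$ is $n$ and its maximum degree is $d$. We write $u\sim v$ for adjacency, and $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. A vertex $v$ \emph{dominates} the vertices of $N[v]$, and is \emph{universal} if $N[v]=V(G)$. The domination number is $\gamma(G)$, and $\gamma_w(G)$ denotes the smallest size of a dominating set containing the vertex $w$. Distinct vertices $u,v$ with $N[u]=N[v]$ are \emph{twins}. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ to $X+x$ and $X-x$, also for induced subgraphs. The \emph{trace} of $v$ on a set $C$ is $N[v]\cap C$.

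\begin{definition}
A set $C\subseteq V(G)$ is an \emph{identifying code} of $G$ if the traces of all vertices on $C$ are nonempty and pairwise distinct.
\end{definition}

Such a set exists exactly when $G$ is twin-free, and its smallest size is then denoted by $\ID(G)$. If $G$ has an edge, then $\ID(G)\le n-1$~\cite{GM07}, and the graphs attaining this bound were classified in~\cite{FGKNPV}. A vertex $w$ is \emph{forced} if the symmetric difference of two closed neighbourhoods is $\{w\}$. Writing $f(G)$ for the proportion of non-forced vertices, Foucaud and Perarnau proved the following bound with the Local Lemma.

\begin{theorem}[\cite{FP12}]\label{thm:FP}
If $G$ is twin-free, has no isolated vertex and has maximum degree $d\ge3$, then $\ID(G)\le n-\frac{nf(G)^2}{103d}$.
\end{theorem}

They also observed that the non-forced vertices form a dominating set. Hence $f(G)\ge\frac1{d+1}$ and $\ID(G)\le n-\frac{n}{103d(d+1)^2}$, which is quoted in~\cite{CFHL1,CFHL2} as the best general bound. It was conjectured in~\cite{FKKR} that connected twin-free graphs satisfy $\ID(G)\le n-\frac nd+c$ for an absolute constant $c$. This was proved for trees in~\cite{CFHL1} and for triangle-free graphs in~\cite{CFHL2}.

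Any bound of this shape says little about a graph with a single vertex of very large degree. Two known bounds avoid this defect. Foucaud and Lehtil\"a~\cite{FL22} proved that $\ID(G)\le n-s(G)+1$ for connected twin-free graphs with $n\ge3$, where $s(G)\le\gamma(G)$ is the number of vertices adjacent to a leaf. They noted that coronas of complete graphs attain this bound. The result closest to ours is due to Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL1}: every tree $T\ne P_4$ with $n\ge3$ satisfies $\ID(T)\le n-\gamma(T)$. For the metric dimension, which is at most $\ID$, the bound $n-\gamma(G)$ is proved in~\cite{BJO}.

\medskip
We prove that $\ID(G)\le n-\gamma(G)$ for all nontrivial connected twin-free graphs outside an explicit family, whose members exceed the bound by exactly one (Theorem~\ref{thm:main}). The observation of~\cite{FP12} shows that $\gamma(G)$ vertices can be left out of a code one at a time. Our theorem shows that this many vertices can be left out simultaneously.

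The result removes $f(G)$ from Theorem~\ref{thm:FP} and, for connected graphs with $n\ne d+2$, replaces $103d$ by $d+1$ (Corollary~\ref{cor:degree}). It gives the bound conjectured in~\cite{FKKR} whenever $\gamma(G)\ge\frac nd$; we do not prove that conjecture in general. On the other hand, our bound is not implied by the conjectured one. There are graphs for which the latter is $n-O(1)$ while ours gives the exact value $\frac n2$.

The proofs are not probabilistic. We work with sets that identify only some of the vertices, which allows an induction over graphs with twins, and we build such a set together with a dominating set.

Section~\ref{sec:prel} contains the tools. In Section~\ref{sec:main} we state the main theorem and its corollaries, and prove the bound $n-\gamma(G)+1$. In Section~\ref{sec:exc} we determine the graphs attaining it. Section~\ref{sec:constr} shows that the results are tight.

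\section{Preliminary results}\label{sec:prel}

For $k\ge1$, let $A_k$ be the graph on $x_1,\dots,x_{2k}$ in which distinct $x_i,x_j$ are adjacent when $|i-j|\le k-1$. Let $\A$ be the family of joins of one or more such graphs. Each graph of $\A$ has maximum degree $n-2$.

\begin{theorem}[\cite{FGKNPV}]\label{thm:n-1}
A connected twin-free graph $G$ satisfies $\ID(G)=n-1$ if and only if it is a star $K_{1,t}$ with $t\ge2$, a member of $\A\setminus\{A_1\}$, or a member of $\A$ with a universal vertex added.
\end{theorem}

The next notion is defined for all graphs, with or without twins.

\begin{definition}
A \emph{marking} of $G$ is a pair $(C,M)$ of vertex sets such that the vertices of $M$ have nonempty and pairwise distinct traces on $C$. We call $C$ its \emph{code}, the vertices of $M$ \emph{marked}, and $|M|-|C|$ its \emph{gain}. The largest gain of a marking of $G$ is denoted by $g(G)$.
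\end{definition}

A marking of an induced subgraph is a marking of $G$, and a union of markings of different components is a marking. The following lemma rests on a standard argument related to Bondy's theorem~\cite{B72}, used for instance in~\cite{FGKNPV,CFHL2}.

\begin{lemma}\label{lem:gain}
If $G$ is twin-free, then $\ID(G)=n-g(G)$.
\end{lemma}
\begin{proof}
A set $C$ is an identifying code exactly when $(C,V(G))$ is a marking. So it suffices to find a marking of gain $g(G)$ in which all vertices are marked. Take a marking $(C,M)$ of gain $g(G)$ with $M$ largest, and suppose that $v\notin M$. If the trace of $v$ is empty, put $x=v$. Otherwise, by maximality of the gain, $v$ has the same trace as exactly one $u\in M$, and we let $x$ be a vertex dominating exactly one of $u,v$. In both cases $(C+x,M+v)$ is a marking, a contradiction.
\end{proof}

A \emph{blow-up} of a graph is obtained by replacing each vertex by a nonempty clique of twins. Every connected graph is a blow-up of a connected twin-free graph. In a marking or a dominating set, any vertex may be replaced by a twin, and two twins are never both marked. This gives the following.

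\begin{observation}\label{obs:blow}
A graph and its blow-ups have the same values of $g$ and of $\gamma$.
\end{observation}

We now describe the decomposition used throughout. Let $G$ be connected, let $w\in V(G)$, and fix an ordering of $N(w)$. Assign each component of $G-N[w]$ to the first vertex of $N(w)$ that has a neighbour in it. A vertex $z$ receiving at least one component is a \emph{gate}. Its \emph{branch} $G_z$ is the subgraph induced by $z$ and these components. The branches are disjoint and connected, and each has between $2$ and $n-1$ vertices. Moreover,
\begin{equation}\label{eq:order}
\text{if the gate $z$ precedes the gate $z'$, there is no edge between $G_z$ and $G_{z'}-z'$.}
\end{equation}

\begin{lemma}\label{lem:glue}
For each gate $z$, let $(C_z,M_z)$ be a marking of $G_z$ with $z\notin M_z$. Suppose that for each $z$, either $C_z$ contains a neighbour of $z$, or $z\in C_z$ and $z$ is adjacent to no earlier gate. Put
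\[
C_0=\bigcup_z C_z,\qquad M_0=\bigcup_z\,(M_z+z).
\]
Then the gates have nonempty and pairwise distinct traces on $C_0$, and so do the vertices of $\bigcup_zM_z$. In particular, $(C_0+w,M_0)$ is a marking of $G$.
\end{lemma}
\begin{proof}
All these traces are clearly nonempty. Let $z$ precede $z'$. The trace of a vertex of $M_z$ meets $C_z$, while by~\eqref{eq:order} that of a vertex of $M_{z'}$ does not. The gates $z,z'$ are separated by a neighbour of $z'$ in $C_{z'}$ if there is one, and by $z'$ itself otherwise. Finally, $w$ separates the gates from $\bigcup_zM_z$.
\end{proof}

Whenever sets $D_z\subseteq V(G_z)$ are also given, we write $D_0=\bigcup_zD_z$.

\section{Upper bounds on the identifying code number}\label{sec:main}

\subsection{Main theorem}

For $h\ge2$, the \emph{corona} $Q_h$ consists of a clique $a_1,\dots,a_h$ and leaves $b_1,\dots,b_h$ with $b_i\sim a_i$. Thus $Q_2=A_2=P_4$. Let $\Cs$ be the $7$-cycle, and put
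\[
\E=\{\Cs\}\cup\{Q_h:h\ge2\}\cup(\A\setminus\{A_1\}).
\]

\begin{theorem}\label{thm:main}
Let $G$ be a connected twin-free graph on $n\ge2$ vertices. If $G\notin\E$, then
\[
\ID(G)\le n-\gamma(G).
\]
If $G\in\E$, then $\ID(G)=n-\gamma(G)+1$.
\end{theorem}

The theorem rests on two propositions, proved in Sections~\ref{sec:rooted} and~\ref{sec:exc}.

\begin{proposition}\label{prop:rooted}
Let $w$ be a vertex of a connected graph $G$. Then $G$ has a marking of gain at least $\gamma_w(G)-1$ whose code contains $w$. In particular, $g(G)\ge\gamma(G)-1$.
\end{proposition}

Call a connected graph \emph{exceptional} if $g(G)=\gamma(G)-1$.

\begin{proposition}\label{prop:exc}
Every twin-free exceptional graph other than $K_1$ belongs to $\E$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:gain} and the two propositions, it remains to show that $\ID(G)>n-\gamma(G)$ for $G\in\E$. We have $\gamma(\Cs)=3$ and $\ID(\Cs)=5$~\cite{GMS06}. A member of $\A\setminus\{A_1\}$ has no universal vertex, so Theorem~\ref{thm:n-1} gives the inequality.

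Finally, $\gamma(Q_h)=h$. An identifying code of $Q_h$ of size at most $h$ would contain exactly one vertex of each pair $\{a_i,b_i\}$. It can omit at most one leaf, since only $b_i$ and $b_j$ separate $a_i$ from $a_j$. So, for some $i$, it contains no $a_j$ with $j\ne i$. Then $a_i$ and $b_i$ have the same trace, a contradiction.
\end{proof}

\begin{corollary}[Maximum degree]\label{cor:degree}
Let $G$ be a connected twin-free graph of maximum degree $d\ge3$. Then $\ID(G)\le n-\frac n{d+1}$, unless $G\in\A$, in which case $n=d+2$ and $\ID(G)=n-1$.
\end{corollary}
\begin{proof}
We have $\gamma(G)\ge\frac n{d+1}$. For $G=Q_h$ we have $h=d\ge3$, and $h-1\ge\frac{2h}{h+1}$.
\end{proof}

In the same way, in a graph as in Theorem~\ref{thm:FP}, a proportion at least $\frac1{d+2}$ of every component can be left out of a code. So Theorem~\ref{thm:main} strengthens Theorem~\ref{thm:FP} for all graphs. The maximum degree may also be replaced by a local quantity.

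\begin{corollary}[Local degrees]
Let $G\notin\E$ be a connected twin-free graph with $n\ge2$, and let $d^*(v)$ be the largest degree of a vertex of $N[v]$. Then $\ID(G)\le n-\sum_{v}\frac1{d^*(v)+1}$.
\end{corollary}
\begin{proof}
The vertices of any closed neighbourhood contribute at most $1$ to the sum. Hence the sum is at most $\gamma(G)$.
\end{proof}

Since the coronas are the only members of $\E$ with a leaf, we also obtain the equality case of the bound of~\cite{FL22}.

\begin{corollary}[Neighbours of leaves]
A connected twin-free graph with $n\ge3$ satisfies $\ID(G)\le n-s(G)$ unless it is a corona $Q_h$.
\end{corollary}

\subsection{Building a code together with a dominating set: proofs}\label{sec:rooted}

We prove Proposition~\ref{prop:rooted} through a stronger statement on rooted graphs.

\begin{definition}
Let $G$ be connected with $n\ge2$, and let $w\in V(G)$. A \emph{scheme} for $(G,w)$ is a triple $(C,M,D)$ such that
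\begin{itemize}
\item $(C,M)$ is a marking of $G$ with $w\notin M$;
\item $D$ is a dominating set of $G$ with $|D|\le|M|-|C|+1$;
\item some vertex of $C\cap D$ dominates $w$.
\end{itemize}
The scheme is \emph{pinned} if $w\in C$, and \emph{visible} if $C\cap N(w)\ne\emptyset$. The pair $(G,w)$ is \emph{loose} if $G-w$ has a marking of gain at least $\gamma(G-w)$ whose code meets $N(w)$.
\end{definition}

The term $+1$ accounts for the root, which becomes marked when Lemma~\ref{lem:glue} is applied. A branch $G_z$ is always rooted at $z$.

\begin{lemma}\label{lem:rooted}
Let $w$ be a vertex of a connected graph $G$.
\begin{itemize}
\item[(a)] $G$ has a marking $(C,M)$ of gain at least $\gamma_w(G)-1$ such that $w\in C\cap M$ and $C-w$ dominates $M-w$.
\item[(b)] If $n\ge2$, then $(G,w)$ has a visible scheme.
\item[(c)] If $n\ge2$ and $(G,w)$ is not loose, then it has a pinned scheme $(C,M,D)$ such that one of the following holds:
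\begin{itemize}
\item[(c1)] the scheme is visible;
\item[(c2)] $G-w$ is connected and $w$ is universal;
\item[(c3)] $G-w$ is connected and $C-w$ dominates $M$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
We prove the three statements together by induction on $n$. For $n=1$, take $C=M=\{w\}$. Let $n\ge2$, and order $N(w)$ arbitrarily.

\medskip\noindent\textbf{Proof of (a).}
Choose a visible scheme $(C_z,M_z,D_z)$ for each branch and apply Lemma~\ref{lem:glue}. Every gate has a neighbour in $C_0\setminus N[w]$, which separates it from $w$. So $(C_0+w,M_0+w)$ is a marking, and $C_0$ dominates $M_0$. Its gain is $\sum_z(|M_z|+1-|C_z|)\ge|D_0|$, and $D_0+w$ dominates $G$.

\medskip\noindent\textbf{Proof of (c).}
Let $H_1,\dots,H_k$ be the components of $G-w$. Call $H_i$ \emph{full} if all its vertices are adjacent to $w$. Each branch lies in a component that is not full. Each such component $H_i$ contains a gate; let $u_i$ be its first gate. Then $u_i$ is adjacent to no earlier gate. Using induction, choose $(C_z,M_z,D_z)$ for each gate $z$ as follows.
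\begin{itemize}
\item If $z$ is not one of the $u_i$, take a visible scheme.
\item If $z=u_i$ and its branch is not loose, take a pinned scheme.
\item If $z=u_i$ and its branch is loose, take a marking $(C_z,M_z)$ showing this and a minimum dominating set $D_z$ of $G_z-z$.
\end{itemize}
Let $\sigma$ be the number of gates of the last kind. Lemma~\ref{lem:glue} applies, $D_0+w$ dominates $G$, and $|M_0|-|C_0|\ge|D_0|+\sigma$.

If some $q\in N(w)$ has a trace on $C_0$ different from those of all gates, put $\varepsilon=1$ and $M_1=M_0+q$. Otherwise put $\varepsilon=0$ and $M_1=M_0$. Then $(C_0+w,M_1)$ is a marking, and
\begin{equation}\label{eq:count}
|M_1|-|C_0+w|+1\ \ge\ |D_0|+\sigma+\varepsilon.
\end{equation}
If some component is full, then $\varepsilon=1$, because its vertices have empty trace on $C_0$.

\smallskip\textbf{Case 1:} $\sigma+\varepsilon\ge1$.
By~\eqref{eq:count}, $(C_0+w,M_1,D_0+w)$ is a pinned scheme. If $C_0$ meets $N(w)$, it is visible. If $\sigma+\varepsilon\ge2$, we can afford to make it visible by adding a neighbour of $w$ to the code. So assume that $C_0\cap N(w)=\emptyset$ and $\sigma+\varepsilon=1$. Then $\sigma$ is the number of components that are not full.

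If no component is full, then $k=1$ and $\varepsilon=0$, so (c3) holds. Otherwise $\varepsilon=1$ and $\sigma=0$, so $w$ is universal. If $k=1$, then (c2) holds. If $k\ge2$, take $a\in V(H_1)$ and $b\in V(H_2)$; then $(\{w,a\},\{a,b\},\{w\})$ is a pinned visible scheme.

\smallskip\textbf{Case 2:} $\sigma=\varepsilon=0$.
Now no component is full, and $u_i\in C_0$ for all $i$. Every gate is dominated by $C_0\cap D_0$. Every vertex of $N(w)$ has the trace of a gate, so it too is dominated by $D_0$. Hence $D_0$ is a dominating set of $G-w$, and $|D_0|\ge\gamma(G-w)$.

If some $u_i$ lies in a minimum dominating set $D$ of $G-w$, then $(C_0+w,M_0,D)$ is a pinned visible scheme by~\eqref{eq:count}. Otherwise $\gamma_{u_i}(H_i)>\gamma(H_i)$ for all $i$. By (a), each $H_i$ then has a marking of gain at least $\gamma(H_i)$ whose code contains $u_i$. Their union shows that $(G,w)$ is loose, contrary to the hypothesis.

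\medskip\noindent\textbf{Proof of (b).}
Suppose that $(G,w)$ is loose, and let $(C,M)$ show this. Adding a vertex of $C\cap N(w)$ to a minimum dominating set of $G-w$ gives a set $D$ such that $(C,M,D)$ is a visible scheme.

Suppose that $G-w$ is connected, and let $v\in N(w)$. Take the marking given by (a) for $(G-w,v)$, and a smallest dominating set of $G-w$ containing $v$. They form a visible scheme.

In the remaining case (c) applies, and only (c1) is possible.
\end{proof}

Part (a) proves Proposition~\ref{prop:rooted}.

\section{The exceptional graphs}\label{sec:exc}

This section proves Proposition~\ref{prop:exc}. We start with a consequence of Proposition~\ref{prop:rooted}.

\begin{observation}\label{obs:every}
Each vertex of an exceptional graph lies in a minimum dominating set, and in the code of a marking of maximum gain.
\end{observation}

We shall use the following dominating sets of $Q_h$, both of size $h$:
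\[
L_j=\{a_j\}\cup\{b_l:l\ne j\},\qquad L_{ij}=\{a_i,a_j\}\cup\{b_l:l\ne i,j\}\quad(i\ne j).
\]
The only two vertices of $Q_h$ with the same trace on $L_j$ are $a_j,b_j$. The only two with the same trace on $L_{ij}$ are $a_i,a_j$.

\begin{lemma}\label{lem:corona}
Let $h\ge3$, and let $G$ be a twin-free graph with $g(G)=h-1$. If some dominating set of $G$ induces $Q_h$, then $G=Q_h$.
\end{lemma}
\begin{proof}
Let $F$ be any induced copy of $Q_h$, and let $x\notin V(F)$ have a neighbour in $F$. We first show that $x$ has a twin in $F+x$. If $x$ were adjacent to two leaves, say $b_1$ and $b_2$, then $(L_3,V(F)-a_3+x)$ would be a marking of gain $h$. So $x$ is adjacent to at most one leaf. In each of the following cases, the given set is an identifying code of $F+x$ of size $h+1$, which again gives gain $h$.
\begin{center}
\begin{tabular}{ll}
$x$ is adjacent to no leaf and to every $a_i$ & $\{b_1,\dots,b_h,x\}$\\
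$x$ is adjacent to no leaf, $x\sim a_1$ and $x\not\sim a_2$ & $L_{12}+x$\\
$x\sim b_1$ and $x\not\sim a_1$ & $L_1+x$\\
$x\sim b_1,a_1,a_2$ and $x\not\sim a_3$ & $L_{23}+x$
\end{tabular}
\end{center}
So, up to symmetry, $x$ is adjacent to $b_1$, to $a_1$, and to all or none of the other $a_i$. It is then a twin of $a_1$ or of $b_1$ in $F+x$.

Now let $F$ be a dominating copy, and suppose that there is a vertex $x\notin V(F)$. Let $v$ be its twin in $F+x$. Then $F'=F-v+x$ is also a copy of $Q_h$. As $G$ is twin-free, some $x'$ outside $F+x$ is adjacent to exactly one of $x,v$. Its neighbourhoods in $F$ and in $F'$, viewed as subsets of $V(Q_h)$, differ in exactly one vertex. By the first paragraph, the former is a closed neighbourhood of $Q_h$. Hence the latter is nonempty, and is also a closed neighbourhood. But for $h\ge3$, any two closed neighbourhoods of $Q_h$ differ in at least two vertices.
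\end{proof}

\begin{lemma}\label{lem:attach}
Let $H$ be an exceptional graph which is a blow-up of a member of $\E$. Add a vertex $z$ whose neighbourhood $Z$ is a nonempty proper subset of $V(H)$. If $(H+z,z)$ has no pinned visible scheme, then $H$ is a blow-up of some $Q_h$, and $Z$ is the clique replacing one of its leaves.
\end{lemma}
\begin{proof}
Call $C\subseteq V(H)$ \emph{good} if it meets $Z$, it is the code of a marking of $H$ of gain $\gamma(H)-1$, and some $u\in Z$ and $v\in V(H)\setminus Z$ have the same nonempty trace on it. A good set gives a marking $(C+z,M)$ with $M\subseteq V(H)$ and $|M|=|C|+\gamma(H)$. By Observation~\ref{obs:every}, some minimum dominating set $D$ of $H$ meets $C\cap Z$, and then $(C+z,M,D)$ is a pinned visible scheme. So no set is good.

If $u\in Z$ and $v\notin Z$ were twins in $H$, Observation~\ref{obs:every} would give a good set containing $u$. Hence $Z$ is a union of twin classes, and we may assume that $H\in\E$.

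If $H=\Cs$, label the cycle $v_1,\dots,v_7$ with $v_1\in Z$ and $v_7\notin Z$. Then $\{v_1,v_3,v_5,v_7\}$ is good, a contradiction.

Let $H=Q_h$. Since no $L_{ij}$ is good, $Z$ contains all or none of the $a_i$. In the first case some $b_j\notin Z$, and $L_j$ is good. In the second case some $b_j\in Z$, and $L_j$ is good unless $Z=\{b_j\}$, as required.

Finally, let $H\in\A\setminus\{A_1\}$, so that $g(H)=1$ by Theorem~\ref{thm:n-1}. Consider any edge $uv$ with $u\in Z$ and $v\notin Z$. Since $u$ is not universal, there is a vertex $c$ at distance two from $u$. For every such $c$, there are three nonempty traces on $\{u,c\}$; as this set is not good, $v\sim c$. Since $\{u,v\}$ is not good either, $N[u]\subseteq N[v]$. So $v$ dominates all vertices within distance two of $u$. As $v$ is not universal, some vertex is at distance three from $u$.

Thus $H$ is not a join of two graphs, so $H=A_k$ with $k\ge2$, and $(u,v)$ is $(x_1,x_k)$ or $(x_{2k},x_{k+1})$. These are the only edges that can leave $Z$. For $k\ge3$, deleting them does not disconnect $A_k$. Hence $H=A_2=Q_2$, which was treated above.
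\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exc}]
We use induction on the order. Let $G$ be twin-free and exceptional, and write $\gamma=\gamma(G)$. Thus no marking has gain at least $\gamma$. If $\gamma=1$, then $G$ has no induced $P_3$, as $g(P_3)=1$; so $G$ is complete, and $G=K_1$. If $\gamma=2$, then $\ID(G)=n-1$ and $G$ has no universal vertex, so $G\in\E$ by Theorem~\ref{thm:n-1}.

Assume that $\gamma\ge3$, and let $y$ be a vertex of maximum degree. Since $y$ has no twin,
\begin{equation}\label{eq:nonnb}
\text{each vertex of $N(y)$ is non-adjacent to some other vertex of $N(y)$.}
\end{equation}
Gates and branches are taken with respect to $y$, for various orderings of $N(y)$.

\begin{claim}\label{cl:loose}
Whatever the ordering, no branch is loose.
\end{claim}
\begin{proof}
For a loose branch $G_z$, take a marking showing this and a minimum dominating set $D_z$ of $G_z-z$. Take visible schemes for the other branches. As in the proof of Lemma~\ref{lem:rooted}(a), $(C_0+y,M_0+y)$ is a marking. Its gain is at least $|D_0|+1\ge\gamma$, a contradiction.
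\end{proof}

\begin{claim}\label{cl:tight}
Choose schemes for the branches so that Lemma~\ref{lem:glue} applies and the trace of $y$ on $C_0$ differs from those of the gates. Then $|D_0|=\gamma-1$, and each vertex of $N[y]$ has the same trace on $C_0$ as $y$ or as a gate.
\end{claim}
\begin{proof}
The marking $(C_0+y,M_0+y)$ has gain at least $|D_0|\ge\gamma-1=g(G)$. So equality holds, and no further vertex can be marked.
\end{proof}

\begin{claim}\label{cl:adj}
Let $z,z'\in N(y)$. Suppose that $z$ has a neighbour outside $N[y]$, and that $z'$ has a neighbour in a component of $G-N[y]$ where $z$ has none. Then $z\sim z'$.
\end{claim}
\begin{proof}
Suppose not. Start the ordering with $z,z'$. As long as possible, append a vertex of $N(y)$ which would be a gate and is adjacent to no vertex chosen so far. This gives an independent set $I$ of gates. Complete the ordering arbitrarily. Every gate outside $I$ then has a neighbour in $I$.

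By Claim~\ref{cl:loose} and Lemma~\ref{lem:rooted}, we can choose pinned schemes for the gates in $I$ and visible schemes for the others. The trace of $y$ on $C_0$ contains $z$ and $z'$, and lies in $N[y]$. The trace of a gate in $I$ contains only one vertex of $I$, and that of any other gate has a vertex outside $N[y]$. So Claim~\ref{cl:tight} applies.

Suppose that $\gamma_x(G_x)\le|D_x|$ for some $x\in I$. Then we may choose $D_x$ to contain $x$, so that $C_0\cap D_0$ dominates $y$ as well as all gates. By Claim~\ref{cl:tight}, $D_0$ is then a dominating set of $G$ of size $\gamma-1$, which is impossible. Hence $\gamma_x(G_x)>|D_x|$ for all $x\in I$. In particular $x\notin D_x$, so all the chosen schemes are visible.

We now build a marking whose code avoids $y$. Go through $I$ in order. If the current gate $x$ has no neighbour in the current codes of the earlier branches, replace $(C_x,M_x)$ by $(C,M-x)$, where $(C,M)$ is given by Lemma~\ref{lem:rooted}(a) for $(G_x,x)$. Call such a gate \emph{replaced}; the first gate $z$ is one of them. We still have $x\in C_x$ and $|M_x|+1-|C_x|\ge\gamma_x(G_x)-1\ge|D_x|$. We show that, with the new sets, $(C_0,M_0+y)$ is a marking. Its gain is at least $|D_0|+1=\gamma$, which is the desired contradiction.

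The vertex $y$ is separated from the gates as before. It is separated from $M_z$ because $C_z-z$ dominates $M_z$, and from the other sets $M_x$ by $z$. By Lemma~\ref{lem:glue}, it remains to separate a gate $x$ from a vertex $v\in M_{x'}$.
\begin{itemize}
\item Let $x$ precede $x'$. The trace of $x$ meets $C_x$, and by~\eqref{eq:order} that of $v$ does not.
\item Let $x'$ precede $x$. The trace of $v$ meets $C_{x'}$ and avoids $C_x-x$. The trace of $x$ avoids $C_{x'}$ if $x$ is replaced, and meets $C_x-x$ otherwise.
\item Let $x=x'$. If $x$ is replaced, then $C_x$ separates $x$ from $v$. Otherwise $x$ has a neighbour in the code of an earlier branch; for $x\notin I$ this holds because $I\subseteq C_0$. By~\eqref{eq:order}, $v$ has no such neighbour.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{cl:nopv}
If the first vertex $z$ of the ordering is a gate, then $(G_z,z)$ has no pinned visible scheme.
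\end{claim}
\begin{proof}
Otherwise use such a scheme, together with visible schemes for the other branches. By Claim~\ref{cl:adj}, the traces of $y$ and of all gates contain $z$. By Claim~\ref{cl:tight}, $z$ then dominates $N[y]$, contrary to~\eqref{eq:nonnb}.
\end{proof}

Let $H_1,\dots,H_m$ be the components of $G-N[y]$, and put $t_i=\gamma(H_i)$. Let $B_i$ be the set of vertices of $N(y)$ with a neighbour in $H_i$, and let $B_0$ be the rest of $N[y]$. Place any $z\in B_i$, $i\ge1$, first in the ordering. By Claims~\ref{cl:loose} and~\ref{cl:nopv}, its branch has a pinned scheme which is not visible and satisfies (c2) or (c3). In particular $G_z-z$ is connected, so $G_z=H_i+z$. Hence $B_1,\dots,B_m$ are disjoint. By Claim~\ref{cl:adj}, they are pairwise completely joined.

Choose any adjacent vertices $z_i\in B_i$ and $v_i\in V(H_i)$ for $1\le i\le m$. By Proposition~\ref{prop:rooted}, $H_i$ has a marking $(C^i,M^i)$ of gain at least $\gamma_{v_i}(H_i)-1$ with $v_i\in C^i$. Take the union of these markings, add $y$ to the code, and mark $y,z_1,\dots,z_m$. The result is a marking of gain at least $\sum_i\gamma_{v_i}(H_i)\ge\sum_it_i\ge\gamma-1$. Therefore
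\begin{equation}\label{eq:sum}
\gamma=1+\sum_{i=1}^mt_i\qquad\text{and}\qquad\gamma_{v_i}(H_i)=t_i\ \text{ for all $i$}.
\end{equation}

\begin{claim}\label{cl:branch}
Let $z\in B_i$ with $i\ge1$. Then $H_i+z$ has a dominating set of size $t_i$ containing $z$. If $t_i\ge2$, then $z$ does not dominate $H_i$, and $H_i+z$ has a marking of gain at least $t_i$ in which $z$ is marked and has trace $\{z\}$.
\end{claim}
\begin{proof}
By~\eqref{eq:sum}, fewer than $t_i$ vertices of $G$ cannot dominate $H_i$. Let $(C,M,D)$ be the pinned scheme for $(H_i+z,z)$ found above. Then $|D|\ge t_i$, and $z\in D$ because the scheme is not visible. Let $v$ be a neighbour of $z$ in $H_i$. By~\eqref{eq:sum}, $v$ lies in a dominating set $D'$ of $H_i$ of size $t_i$. If $|D|>t_i$, then $(C+v,M,D')$ is a pinned visible scheme, contrary to Claim~\ref{cl:nopv}. So $|D|=t_i$.

If $t_i\ge2$, then $z$ does not dominate $H_i$, so (c3) holds. Then $(C,M+z)$ is the required marking.
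\end{proof}

\textbf{Case 1:} $m\ge2$.
The dominating sets given by Claim~\ref{cl:branch} for $z_1,\dots,z_m$ have total size $\gamma-1$, so they leave a vertex $q$ undominated. This vertex lies in $N(y)$ and is adjacent to no $z_i$. Since $B_1,\dots,B_m$ are pairwise completely joined, $q\in B_0$.

Suppose that $t_1\ge2$. Take the union of the marking of $H_1+z_1$ from Claim~\ref{cl:branch} and the markings $(C^i,M^i)$ for $i\ge2$. Add $q$ to the code, and mark $q,y,z_2,\dots,z_m$. The traces of $z_1$, $q$ and $y$ are $\{z_1\}$, $\{q\}$ and $\{z_1,q\}$. The trace of every other marked vertex meets exactly one $H_i$. For $i\ge2$, the vertex $z_1$ separates $z_i$ from $M^i$. So we have a marking of gain at least $1+\sum_it_i=\gamma$, a contradiction.

By symmetry, $t_i=1$ for all $i$. Hence $g(G)=m$, and $z_i$ dominates $H_i$ by Claim~\ref{cl:branch}. The clique $y,z_1,\dots,z_m$ and the vertices $q,v_1,\dots,v_m$ now induce a dominating copy of $Q_{m+1}$. By Lemma~\ref{lem:corona}, $G=Q_{m+1}$.

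\medskip\textbf{Case 2:} $m=1$.
Put $H=H_1$ and $h=t_1$, so that $g(G)=h\ge2$. Suppose that $H$ has a marking of gain at least $h$. By Claim~\ref{cl:loose}, its code has no neighbour in $N[y]$. Add two non-adjacent vertices $z,q\in N(y)$ to the code and mark $y,z,q$. This increases the gain, a contradiction. So $H$ is exceptional.

By induction and Observation~\ref{obs:blow}, $H$ is a blow-up of a member of $\E$. By Claims~\ref{cl:nopv} and~\ref{cl:branch}, Lemma~\ref{lem:attach} applies to each $z\in B_1$. Thus $H$ is a blow-up of $Q_h$, and the neighbourhood of each $z\in B_1$ in $H$ is the clique replacing a leaf. Twins of $H$ would then be twins of $G$, so $H=Q_h$. The sets $X_j=N(b_j)\cap B_1$ are disjoint and cover $B_1$.

Let $z\in X_j$, and let $q\in N(y)\setminus N[z]$; such a vertex exists by~\eqref{eq:nonnb}. If $q$ has no neighbour in $L_j$, then
\[
(L_j+z+q,\ V(H)\cup\{y,z,q\})
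\]
is a marking of gain $h+1$. So $q\in X_i$ for some $i\ne j$. If there is an index $l\ne i,j$, then
\[
(L_l+y,\ (V(H)-a_l)\cup\{y,z,q\})
\]
is a marking of gain $h+1$. Hence $h=2$. Since $z$ and $q$ were arbitrary, $X_1$ and $X_2$ are nonempty cliques, both completely joined to $B_0$.

Suppose that there is a vertex $p\in B_0-y$. By~\eqref{eq:nonnb}, it has a non-neighbour $p'\in B_0$. For $x\in X_2$, the pair $(L_1+p+p',\{b_1,a_2,b_2,p,p',y,x\})$ is then a marking of gain $3$. So $B_0=\{y\}$.

Suppose that some $z\in X_1$ has a neighbour $z'\in X_2$, and let $q\in X_2$ be a non-neighbour of $z$. Then $(L_1+z+q,V(H)\cup\{y,z,z'\})$ is a marking of gain $3$. So there is no edge between $X_1$ and $X_2$. Since $G$ is twin-free, $|X_1|=|X_2|=1$, and $G=\Cs$.
\end{proof}

\section{Extremal constructions}\label{sec:constr}

We finish by showing that Theorem~\ref{thm:main} is tight for all values of its parameters.

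\begin{construction}\label{constr}
Given a connected graph $H$ on $k\ge2$ vertices, let $G$ be obtained by attaching at least one leaf to each vertex of $H$.
\end{construction}

The graph $G$ is twin-free and $\gamma(G)=k$. An identifying code omits at most one vertex from the star formed by a vertex of $H$ and its attached leaves. Indeed, two omitted leaves would have the same trace, and a leaf omitted together with its neighbour would not be dominated. So $\ID(G)\ge n-k$, and by Theorem~\ref{thm:main} equality holds unless $G=Q_k$. Together with stars for $k=1$, this gives the following. Recall that $\gamma(G)\le\frac n2$ for every nontrivial connected graph.

\begin{corollary}
Let $n\ge3$ and $1\le k\le\frac n2$. The largest identifying code number of a connected twin-free graph of order $n$ and domination number $k$ is $n-k+1$ if $n=2k$, or $k=2$ and $n$ is even, or $(n,k)=(7,3)$. In all other cases it is $n-k$.
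\end{corollary}

For example, let $H$ be a complete graph on $k\ge3$ vertices minus an edge, and attach one leaf to each vertex. Then $d=\frac n2$, so a bound of the form $n-\frac n{\Theta(d)}$ gives only $n-O(1)$. Theorem~\ref{thm:main} gives the exact value $\frac n2$.

Finally, the domination number in Theorem~\ref{thm:main} cannot be replaced by the independent or the total domination number, even at the cost of an additive constant. Take $H=K_2$ in Construction~\ref{constr}, with $t\ge2$ leaves at each vertex. Then $\ID(G)=n-2$, while the independent domination number is $t+1$. Next, attach a pendant path with two new vertices to each vertex of a nontrivial connected graph. The resulting graph has identifying code number $\frac{2n}3$~\cite{FL22}, and its total domination number is also $\frac{2n}3$.

\end{document}
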